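\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vinogradov's three primes theorem with primes in short clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki and Shao showed that for each $m$ there is an $H$ such that all large odd integers are sums of three primes $p$ for which $[p,p+H]$ contains at least $m$ primes. We prove that one may take $H\ll e^{3.863m}$, and $H=120000$ when $m=2$. We also show that, with the same $H$, all but $O_A(X(\log X)^{-A})$ even integers up to $X$ are sums of two such primes. The proof combines a transference argument, which costs only a factor $O(m)$ in $H$, with an estimate for exponential sums over primes in progressions to smooth moduli up to $x^{29/56-\eps}$.
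\end{abstract}

\maketitle

\section{Introduction}

For positive integers $m$ and $H$, let $\CP(m,H)$ be the set of primes $p$ such that at least $m$ primes lie in $[p,p+H]$. The prime tuples conjecture predicts that this set is infinite for some $H\ll m\log m$. That it is infinite for some $H$ was proved by Zhang \cite{Zhang} for $m=2$, and by Maynard \cite{Maynard} and, independently, Tao for every $m$. Maynard's bound is $H\ll m^3e^{4m}$. Using the distribution of primes to smooth moduli beyond the Bombieri--Vinogradov range, the exponent $4$ was lowered to $3.822$ by Polymath \cite{Polymath8b}, to $3.815$ by Baker and Irving \cite{BI}, and to $3.8075$ by Stadlmann \cite{Stadlmann}.

Matom\"aki and Shao \cite[Theorem 1.1]{MS} proved that Vinogradov's three primes theorem holds with primes from $\CP(m,H)$, provided that $H$ is large enough in terms of $m$. They give no value for $H$. The primes in each of their clusters are congruent modulo $\prod_{p\le w}p$, where $w$ is at least comparable to the number of linear forms in Maynard's sieve, so their $H$ is at least doubly exponential in $m$. In this paper we obtain a singly exponential bound, with an exponent below the one that Maynard obtained for the infinitude of $\CP(m,H)$.

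\begin{theorem}\label{th:ternary}
There are integers $H(m)$, $m\ge2$, satisfying $H(2)\le 120000$ and
\[
H(m)\ll_\eps \exp\Bigl(\Bigl(\frac{112}{29}+\eps\Bigr)m\Bigr)\qquad\text{for every }\eps>0,
\]
such that every odd $N\ge N_0(m)$ is a sum of three primes from $\CP(m,H(m))$. In particular $H(m)\ll e^{3.863m}$.
\end{theorem}

We deduce this from a binary statement.

\begin{theorem}\label{th:binary}
With the same $H(m)$, and for any $A>0$, all but $O_{m,A}(X(\log X)^{-A})$ even integers $N\le X$ are sums of two primes from $\CP(m,H(m))$.
\end{theorem}

Ideally one would have these theorems for every $H$ for which $\CP(m,H)$ is known to be infinite. We fall short of this. Our exponent $3.862\ldots$ is to be compared with $3.8075$, and $120000$ with the value $246$ of \cite{Polymath8b} and its recent improvements (see for instance \cite{Stadlmann2}). The reason for the gap in the exponent is explained in Section~\ref{ssec:twist}. The constant $N_0(m)$ and the implied constant in Theorem~\ref{th:binary} are ineffective.

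The closest earlier work apart from \cite{MS} is that of Akeno \cite{Akeno}. It shows, with $H=56250000$, that for almost all even $N$ there are large primes $p<p'\le p+H$ such that $N-p$ and $N-p'$ are each within $H$ of a prime. The primes that we find are all $\gg N$, so we obtain this with $H=120000$. Akeno also remarks, without carrying it out, that a similar method would give an explicit $H(m)$ in the ternary problem. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} solved general linear systems of finite complexity in integers $n$, not necessarily prime, for which a fixed tuple $n+\CH$ contains several primes. The second theorem of \cite{MS} concerns Chen primes. It has been strengthened by Grimmelt and Ter\"av\"ainen \cite{GT} to a binary result with a power saving in the exceptional set, a saving that we do not obtain here.

\section{Outline of proof}

The proof has three parts, stated as Theorems~\ref{th:transfer}, \ref{th:Maynard} and~\ref{th:twisted} below. Throughout, $x$ is large, $\CL=\log x$, $e(t)=e^{2\pi it}$, and $P(t)=\prod_{p\le t}p$. We put
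\[
z=\exp(\CL^{1/10}),\qquad V=\prod_{p\le z}\Bigl(1-\frac1p\Bigr),\qquad \rho(n)=\1_{(n,P(z))=1},\qquad \Lambda^\sharp=V^{-1}\rho .
\]
For a finite set $\CH\subset\Z$ let $\rho_\CH(n)=\prod_{h\in\CH}\rho(n+h)$. As usual, $\CH$ is admissible if $\prod_{h\in\CH}(n+h)$ has no fixed prime divisor. For functions $f,g$ depending on $x$, we write $f\approx g$ if
\[
\sup_{\xi\in\R}\Bigl|\sum_{2x<n\le 8x}(f(n)-g(n))e(\xi n)\Bigr|\ll_A x\CL^{-A}\qquad\text{for every }A>0.
\]
Implied constants may depend on fixed parameters such as $\CH$, but never on $\xi$ or on a residue class.

\subsection{A transference type result}

Maynard's sieve finds primes among the numbers $n+h$, $h\in\CH$, but does not tell us which $h$ occur. In an additive problem this threatens to change $N$ by a bounded amount. In \cite{MS} the difficulty is removed by taking all the shifts to be almost periods of a Bohr set, which makes them very large. We instead use the same $2k-1$ shifts for both summands, writing $N=(n+h)+(N-n-h)$. Suppose that the sieve succeeds on every set of $k$ shifts. Then, in an averaged sense, at most $k-1$ shifts can fail for the second summand, and this leaves $k$ shifts with which to sieve the first. The input required is the following.

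\begin{definition}\label{def:good}
A pair $(k,m)$ is \emph{good} if, for every fixed admissible set $\CH$ of $k$ integers and all large $x$, there is a function $F_\CH\colon\Z\to\R$ supported on $(2x,8x]$ such that
\begin{enumerate}
\item if $F_\CH(n)>0$, then $n+h$ is prime for at least $m$ values $h\in\CH$;
\item $\sum_nF_\CH(n)^2\ll x\CL^{O(1)}$;
\item $F_\CH\approx\rho_\CH$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:transfer}
Let $(k,m)$ be good, let $K=2k-1$, and let $H$ be an integer with
\begin{equation}\label{eq:Hbound}
H\ge \frac{K}{\Theta(2K)},\qquad\text{where}\quad \Theta(t)=\frac12\prod_{2<p\le t}\Bigl(1-\frac2p\Bigr).
\end{equation}
Then, for any $A>0$, all but $O(X(\log X)^{-A})$ even integers up to $X$ are sums of two primes from $\CP(m,H)$. Moreover, every large odd integer is a sum of three such primes.
\end{theorem}

The right hand side of \eqref{eq:Hbound} is $O(k\log^2k)$, whereas an admissible set of size $k$ has diameter $\gg k\log k$. Thus the transference loses only a factor $O(\log k)$. Replacing a sieve minorant by a non-negative model built from rough numbers is a strategy of Grimmelt and Ter\"av\"ainen \cite{GT}. The opposite shifts $n+h$ and $N-n-h$ also appear in \cite{Akeno}.

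\subsection{Clusters of primes and rough numbers}

For $f\in L^2([0,\infty)^k)$ real and of bounded support, put
\[
I(f)=\int f^2,\qquad J_i(f)=\int\Bigl(\int_0^\infty f\,dt_i\Bigr)^2\prod_{j\ne i}dt_j .
\]
Let $M_k$ be the supremum of $\sum_iJ_i(f)/I(f)$ over non-zero $f$ supported on the simplex $t_1+\dots+t_k\le1$. By \cite[Proposition 4.3]{Maynard} and \cite[Theorem 3.9]{Polymath8b},
\begin{equation}\label{eq:Mk}
M_k>\log k-2\log\log k-2\quad\text{for large }k,\qquad M_{54}>4.002 .
\end{equation}

\begin{theorem}\label{th:Maynard}
Suppose that
\begin{equation}\label{eq:range}
\theta\ge\tfrac12,\qquad \delta>0,\qquad 56\theta+32\delta<29 .
\end{equation}
Let $m,k_0,l\ge2$ be integers with $2l\delta\le\theta$ and $l\delta M_{k_0}>m-1$. Then $(lk_0,m)$ is good.
\end{theorem}

\subsection{Exponential sums over primes to large moduli}\label{ssec:twist}

Theorem~\ref{th:Maynard} rests on an estimate of Zhang's type that is uniform in an additive twist. Some information of this kind is unavoidable: as observed in \cite{MS}, a set of primes lying in a small Bohr set cannot satisfy the three primes theorem.

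\begin{theorem}\label{th:twisted}
Assume \eqref{eq:range} and let $A>0$. Uniformly for real $\xi$, integers $a$ coprime to $P(x^\delta)$, and intervals $I\subset[x,10x]$, we have
\[
\sum_{\substack{d\le x^\theta\\ d\mid P(x^\delta)}}\Bigl|\sum_{\substack{n\in I\\ n\equiv a\ (d)}}(\Lambda(n)-\Lambda^\sharp(n))e(\xi n)\Bigr|\ll x\CL^{-A}.
\]
\end{theorem}

Minor arc estimates of this shape were proved with level $1/3$ by Balog and Perelli \cite{BP}, and with level $1/2$ for well-factorable weights by Matom\"aki \cite{Matomaki}; see also \cite{MS,ST}. We use the dispersion method of Zhang \cite{Zhang} and Polymath \cite[Section 5]{Polymath8a}, together with the treatment of a smooth variable by Baker and Irving \cite[Section 2]{BI}. After Poisson summation the twist merely translates the range of frequencies, and we arrange the argument so that only the spacing of the frequencies matters. We have no twisted form of the type III estimate of \cite{Polymath8a}. This is the main reason why our level $\theta<29/56$, and with it the exponent $2/\theta$, is weaker than in the untwisted problem.

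\section{Preliminary lemmas}

We shall use the following consequence of Shiu's theorem \cite{Shiu}. For fixed $C,\eps>0$, any $X\ge2$, $d\le X^{1-\eps}$ and any $a$,
\begin{equation}\label{eq:Shiu}
\sum_{\substack{n\le X\\ n\equiv a\ (d)}}\tau(n)^C\ll\frac Xd(\tau(d)\log X)^{O(1)} .
\end{equation}

\begin{lemma}\label{le:FL}
Fix $r\ge1$ and $\eps\in(0,1/10]$. There is a function $\rho^+(n)=\sum_{t\mid n}\lambda_t\ge\rho(n)$, with $|\lambda_t|\le1$ supported on $t\mid P(z)$, $t\le x^\eps$, that has the following property. Let $f$ be a product of at most $r$ polynomials $n+c$ with $c\in\Z$, and let $a\ (d)$ be a residue class. Let $\omega_p$ be the proportion of integers $n\equiv a\ (d)$ with $p\mid f(n)$, and suppose that $\omega_p<1$ for all $p$. Then the sums of $\rho(f(n))$ and of $\rho^+(f(n))$ over $n\equiv a\ (d)$ in an interval $I$ are both
\[
\frac{|I|}d\Bigl(\prod_{p\le z}(1-\omega_p)+O_A(\CL^{-A})\Bigr)+O(x^{2\eps}),
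\]
uniformly in $f,a,d$ and $I$.
\end{lemma}

\begin{proof}
This is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}. Indeed $\omega_p\le\min(r,p-1)/p$, the remainder for $t\mid P(z)$ is $O(r^{\omega(t)})$, and $\log x^\eps/\log z=\eps\CL^{9/10}$.
\end{proof}

For a fixed admissible $\CH$ put $\rho_\CH^+(n)=\rho^+(\prod_{h\in\CH}(n+h))$. By Lemma~\ref{le:FL}, the non-negative function $\rho^+_\CH-\rho_\CH$ has sum $O_A(x\CL^{-A})$ over $(2x,8x]$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:swap}
\rho_\CH\, G\approx\rho_\CH^+\,G
\end{equation}
whenever $G(n)$ is bounded by $\CL^{O(1)}$ times a fixed product of shifted divisor functions.

\begin{lemma}\label{le:spacing}
If $S\ge1$, $\xi\in\R$, and the interval $I$ contains at most $N$ integers, then
\[
\sum_{S<s\le 2S}\ \sum_{\substack{b\ (s)\\ (b,s)=1}}\Bigl|\sum_{n\in I}e\Bigl(\Bigl(\xi+\frac bs\Bigr)n\Bigr)\Bigr|\ll N+S^2\log 2S .
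\]
\end{lemma}

\begin{proof}
The inner sum is at most $\min(N,\|\xi+b/s\|^{-1})$, and the fractions $b/s$ are $(2S)^{-2}$-separated modulo one.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{le:Cramer}
Uniformly for $\xi\in\R$ and intervals $I\subset[x,10x]$, we have
\[
\sum_{n\in I}(\Lambda(n)-\Lambda^\sharp(n))e(\xi n)\ll_A x\CL^{-A}.
\]
\end{lemma}

\begin{proof}
Let $B$ be large, and choose a reduced fraction with $s\le x\CL^{-B}$ and $|\xi-b/s|\le\CL^B/(sx)$. Suppose first that $s\le\CL^B$. By the Siegel--Walfisz theorem and Lemma~\ref{le:FL}, the sum of $\Lambda-\Lambda^\sharp$ over any residue class modulo $s$ in any subinterval of $I$ is $O(x\CL^{-3B})$. Partial summation gives the claim.

If $s>\CL^B$, then Vinogradov's estimate \cite[Theorem 13.6]{IK} bounds the contribution of $\Lambda$ by $O(x\CL^{4-B/2})$. In the contribution of $\Lambda^\sharp$ we may replace $\rho$ by $\rho^+$. What remains is
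\[
\ll\CL\sum_{t\le x^{1/10}}\min(x/t,\|t\xi\|^{-1})\ll\CL^2(x/s+x^{1/10}+s)\ll x\CL^{2-B}.\qedhere
\]
\end{proof}

\section{The transference type result}

Here we prove Theorem~\ref{th:transfer}. Let $\CA=\CP(m,H)\cap[x,10x]$, and fix an even residue class $N_1$ modulo $P(2K)$. Let $\CE$ be the set of $N\in(6x,10x]$ in this class that do not lie in $\CA+\CA$. For the binary assertion it suffices to show that $|\CE|<x\CL^{-A}$ for all large $x$. We suppose that $|\CE|\ge x\CL^{-A}$, and write $\E_N$ for the average over $N\in\CE$.

\subsection{Choosing the shifts}

The integers $n$ with $(n(N_1-n),P(2K))=1$ have density at least $\Theta(2K)$. By \eqref{eq:Hbound} and averaging, some interval $[b,b+H]$ with $b\in\Z$ contains $K$ of them. Call these $b+h$ with $h\in\CH\subset[0,H]$. For each $N\in\CE$, the polynomial $\prod_{h\in\CH}(n+h)(N-n-h)$ has no fixed prime divisor: for $p\le2K$ take $n=b$, and for $p>2K$ count roots. In particular, all subsets of $\CH$ and of $-\CH$ are admissible. Below, $S$ always denotes a $k$-element subset of $\CH$.

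Put $\sigma(n)=\E_N\,\rho_{-\CH}(N-n)\in[0,1]$. Applying Lemma~\ref{le:FL} for each $N$, we get
\[
\sum_{2x<n\le4x}\rho_\CH(n)\sigma(n)\gg x(\log z)^{-2K}=x\CL^{-K/5}.
\]
Hence the set
\[
\CN=\{n\in(2x,4x]:\ \rho_\CH(n)=1,\ \sigma(n)\ge2\CL^{-K}\}
\]
has at least $2x\CL^{-K}$ elements. Note that $N-n\in(2x,8x]$ for $N\in\CE$ and $n\in\CN$.

\subsection{The summand $N-n-h$}

Let $R_S=F_{-S}-\rho_{-S}\1_{(2x,8x]}$. By Parseval's identity and Definition~\ref{def:good}(3),
\[
\sum_{n\in\Z}|\E_N R_S(N-n)|^2\le\frac1{|\CE|}\sup_\xi\Bigl|\sum_nR_S(n)e(\xi n)\Bigr|^2\ll x\CL^{-4K}.
\]
Thus $|\E_NR_S(N-n)|\le\CL^{-K}$ for all $S$, apart from $O(x\CL^{-2K})$ values of $n$. Since $\rho_{-S}\ge\rho_{-\CH}$, there is a set $\CN'\subset\CN$ with $|\CN'|\ge x\CL^{-K}$ such that
\begin{equation}\label{eq:allS}
\E_NF_{-S}(N-n)\ge\CL^{-K}\qquad\text{for all }n\in\CN'\text{ and all }S.
\end{equation}

For $h\in\CH$ define non-negative, finitely supported functions
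\[
g_h(n)=\1_\CA(n-h)\sum_S|F_{-S}(n)|,\qquad \phi_h(n)=\E_N\,g_h(N-n).
\]
If $F_{-S}(n)>0$, then at least $m$ of the numbers $n-h$ with $h\in S$ are prime, and the least of these primes lies in $\CA$. So $F_{-S}\le\sum_{h\in S}g_h$ pointwise.

Now let $n\in\CN'$. By \eqref{eq:allS}, every $S$ contains an $h$ with $\phi_h(n)\ge\CL^{-K}/k$. This inequality therefore fails for at most $k-1$ of the $2k-1$ elements of $\CH$, and so it holds for at least $k$ of them. By the pigeonhole principle, and since $\rho_S=1$ on $\CN'$, there is a single $S$ for which $\Phi=\prod_{h\in S}\phi_h$ satisfies
\begin{equation}\label{eq:Phi}
\sum_{2x<n\le8x}\rho_S(n)\Phi(n)\gg x\CL^{-K(k+1)}.
\end{equation}

\subsection{The summand $n+h$}

For finitely supported $\phi$ let
\[
\|\phi\|_*=\int_0^1\Bigl|\sum_n\phi(n)e(\xi n)\Bigr|\,d\xi .
\]
This norm is submultiplicative under pointwise products. By the Cauchy--Schwarz inequality, Parseval's identity and Definition~\ref{def:good}(2),
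\[
\|\phi_h\|_*\le|\CE|^{-1/2}\Bigl(\sum_ng_h(n)^2\Bigr)^{1/2}\ll\CL^{A/2+O(1)}.
\]
Hence $\|\Phi\|_*\ll\CL^{kA/2+O(1)}$. Fourier inversion and Definition~\ref{def:good}(3) now give
\[
\sum_nF_S(n)\Phi(n)=\sum_{2x<n\le8x}\rho_S(n)\Phi(n)+O_B(x\CL^{-B})
\]
for every $B$, and this is positive by \eqref{eq:Phi}. So there is an $n$ with $F_S(n)>0$ and $\Phi(n)>0$. The first inequality gives $h\in S$ with $n+h\in\CA$. The second gives $\phi_h(n)>0$ for this same $h$, so that $N-n-h\in\CA$ for some $N\in\CE$. Then $N\in\CA+\CA$, a contradiction. This proves the binary assertion.

\subsection{Three summands}

Take any $\CH$ and $S$ as above. Definition~\ref{def:good}(3) with $\xi=0$ and Lemma~\ref{le:FL} give $\sum_nF_S(n)\gg x\CL^{-k}$. By Definition~\ref{def:good}(2) and the Cauchy--Schwarz inequality, $F_S(n)>0$ for $\gg x\CL^{-C}$ values of $n$, where $C$ is a constant. Hence $|\CA|\gg x\CL^{-C}$. Given a large odd $N$, take $x=N/20$. By the binary assertion with $A=C+1$, one of the even numbers $N-p$ with $p\in\CA$ is a sum of two primes from $\CP(m,H)$. This completes the proof of Theorem~\ref{th:transfer}.

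\section{Proof of Theorems~\ref{th:ternary} and~\ref{th:binary} assuming Theorem~\ref{th:Maynard}}

Let $H(m)$ be the least $H$ for which both conclusions of Theorem~\ref{th:transfer} hold. Given $\eps>0$, choose $\theta\in[1/2,29/56)$ with $2/\theta<112/29+\eps/2$. Then choose $l$ so large that $\delta=\theta/(2l)$ satisfies \eqref{eq:range}, and let $k_0=\lceil\exp((112/29+\eps/2)m)\rceil$. By \eqref{eq:Mk} we have $l\delta M_{k_0}=\theta M_{k_0}/2>m$ for large $m$. Theorems~\ref{th:Maynard} and~\ref{th:transfer} then give
\[
H(m)\ll_\eps k_0\log^2k_0\ll_\eps\exp((112/29+\eps)m).
\]
The remaining values of $m$ are covered because $H(m)\le H(m+1)$.

For $m=2$ take $\theta=1/2$, $\delta=0.03124$, $l=8$ and $k_0=54$. Then \eqref{eq:range} holds, $2l\delta\le\theta$, and $l\delta M_{54}>0.24992\cdot4.002>1$. So $(432,2)$ is good, and $K=863$. Rosser and Schoenfeld \cite[Theorem 7]{RS} proved that
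\[
\prod_{p\le t}\Bigl(1-\frac1p\Bigr)>\frac{e^{-\gamma}}{\log t}\Bigl(1-\frac1{2\log^2t}\Bigr)\qquad(t\ge285).
\]
For $t=1726$ the right hand side exceeds $0.0746$. As $\prod_{p>2}(1-(p-1)^{-2})>0.66$, we obtain
\[
\Theta(1726)=2\prod_{2<p\le1726}\Bigl(1-\frac1{(p-1)^2}\Bigr)\prod_{p\le1726}\Bigl(1-\frac1p\Bigr)^2>0.0073 .
\]
Finally $863/0.0073<120000$. \qed

\section{A Fourier analytic version of Maynard's theorem}

This section deduces Theorem~\ref{th:Maynard} from Theorem~\ref{th:twisted}. Let $k=lk_0$, and let $\CH=\{h_1,\dots,h_k\}$ be admissible.

The functionals $I$ and $J_i$ are continuous on $L^2$ of the simplex. So there is a smooth $f_0$, compactly supported in the interior of the $k_0$-dimensional simplex, with $l\delta\sum_iJ_i(f_0)>(m-1)I(f_0)$. Split $t\in\R^k$ into $l$ blocks $t^{(1)},\dots,t^{(l)}$ of length $k_0$, and let $f(t)=\prod_bf_0(t^{(b)}/\delta)$. Each block contributes $\delta\sum_iJ_i(f_0)/I(f_0)$ to $\sum_iJ_i(f)/I(f)$, and thus
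\begin{equation}\label{eq:ratio}
\sum_{i=1}^kJ_i(f)>(m-1)I(f).
\end{equation}
Put $G(t)=\int_{t_1}^\infty\dots\int_{t_k}^\infty f$. For some $\eps\in(0,1/10]$, this function vanishes on $[0,\infty)^k$ unless all $t_j\le\delta$ and $\sum_jt_j\le(\theta-\eps)/2$. We use Lemma~\ref{le:FL} with this $\eps$. Define
\[
\nu(n)=\Bigl(\sum_{d_j\mid n+h_j\ \forall j}G\Bigl(\frac{\log d_1}{\CL},\dots,\frac{\log d_k}{\CL}\Bigr)\prod_{j=1}^k\mu(d_j)\rho(d_j)\Bigr)^2,
\]
and let $\nu_i$ be the same expression with the restriction $d_i=1$. These are the Maynard--Tao weights with the primes up to $z$ left out. They are periodic, and we denote their means by $\bar\nu$ and $\bar\nu_i$.

\begin{lemma}\label{le:means}
We have $\bar\nu=(I(f)+o(1))(V\CL)^{-k}$ and $\bar\nu_i=(J_i(f)+o(1))(V\CL)^{1-k}$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 4.1]{Polymath8b}. On $[0,\infty)^k$ the function $G$ agrees with a smooth function of compact support on $\R^k$. So there is a Schwartz function $g$ with $G(t)=\int g(u)\exp(-\sum_j(1+iu_j)t_j)\,du$ on $[0,\infty)^k$. Put $s_j=(1+iu_j)/\CL$ and $s_j'=(1+iu_j')/\CL$. A prime $p>z$ divides at most one $n+h_j$, and therefore
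\[
\bar\nu=\iint g(u)g(u')\prod_{p>z}\Bigl(1-\sum_{j=1}^k\bigl(p^{-1-s_j}+p^{-1-s_j'}-p^{-1-s_j-s_j'}\bigr)\Bigr)du\,du'.
\]
The product is $O(\CL^{3k})$, so we may restrict to $|u_j|,|u_j'|\le\CL^{1/2}$. For $\Re s>0$ and $s\ll\CL^{-1/2}$ we have $s\log z=o(1)$, whence
\[
\prod_{p>z}(1-p^{-1-s})=\zeta(1+s)^{-1}\prod_{p\le z}(1-p^{-1-s})^{-1}=(1+o(1))\,s/V.
\]
The product in the integrand is thus $(1+o(1))V^{-k}\prod_js_js_j'/(s_j+s_j')$. Moreover
\[
\frac{s_js_j'}{s_j+s_j'}=\frac1\CL\int_0^\infty(1+iu_j)(1+iu_j')e^{-(2+iu_j+iu_j')t_j}\,dt_j .
\]
Restoring the full range of $u,u'$ and integrating, we get
\[
\bar\nu=(V\CL)^{-k}\Bigl(\int_{[0,\infty)^k}(\partial_1\cdots\partial_kG)^2+o(1)\Bigr),
\]
which is the first claim. The second is the same computation for $G|_{t_i=0}$.
\end{proof}

Call a function a \emph{sieve sum for} $\CH$ if it has the form
\[
n\mapsto\sum_{\substack{d\le x^\theta\\ d\mid P(x^\delta)}}\ \sum_{\substack{b\ (d)\\ d\mid\prod_{h\in\CH}(b+h)}}c(d,b)\1_{n\equiv b\ (d)},\qquad c(d,b)\ll3^{\omega(d)}.
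\]
Expanding $\rho^+_\CH\nu$ produces moduli $d=t\prod_j[d_j,d_j']\le x^\theta$, and the pair $(d,b)$ determines $t$ and each $[d_j,d_j']$. Hence $\rho_\CH^+\nu$ is a sieve sum for $\CH$, as are $\rho^+_\CH\nu_i$ and $\rho^+_\CH$. Likewise $\rho^+_{\CH_i}\nu_i$ is a sieve sum for $\CH_i=\CH\setminus\{h_i\}$.

\begin{lemma}\label{le:noprime}
We have $\rho_\CH\nu\approx\bar\nu\rho_\CH$ and $\rho_\CH\nu_i\approx\bar\nu_i\rho_\CH$.
\end{lemma}

\begin{proof}
The two proofs are the same. By \eqref{eq:swap} it is enough to show that $\rho^+_\CH(\nu-\bar\nu)\approx0$. Expand this periodic function in phases $e(bn/s)$ with $(b,s)=1$. The period of $\rho^+_\CH$ divides $P(z)$, while $\nu-\bar\nu$ has mean zero and period coprime to $P(z)$. So only $s>z$ can occur. The function is a sieve sum, so only $s\le x^\theta$ can occur, and each coefficient is
\[
\ll\sum_{d\le x^\theta,\ s\mid d}\frac{\mu(d)^2(3k)^{\omega(d)}}d\ll s^{-1/2}\CL^{3k}.
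\]
By Lemma~\ref{le:spacing}, the exponential sum in question is $\ll(xz^{-1/2}+x^{3\theta/2})\CL^{O(1)}$.
\end{proof}

Let $\vartheta(n)$ be $\log n$ if $n$ is prime and $0$ otherwise.

\begin{lemma}\label{le:prime}
We have $\vartheta(\cdot+h_i)\rho_\CH\nu\approx V^{-1}\rho_\CH\nu_i$.
\end{lemma}

\begin{proof}
On $(2x,8x]$ the two sides equal $\vartheta(\cdot+h_i)\rho_{\CH_i}\nu_i$ and $\Lambda^\sharp(\cdot+h_i)\rho_{\CH_i}\nu_i$. Replacing $\vartheta$ by $\Lambda$ costs $x^{1/2+o(1)}$, and by \eqref{eq:swap} we may replace $\rho_{\CH_i}$ by $\rho_{\CH_i}^+$. Write
\[
E(d,a)=\Bigl|\sum_{\substack{2x+h_i<n\le8x+h_i\\ n\equiv a\ (d)}}(\Lambda(n)-\Lambda^\sharp(n))e(\xi n)\Bigr|\ll\frac{x\CL}d .
\]
We must bound $\sum_d3^{\omega(d)}\sum_aE(d,a)$, where $d\le x^\theta$, $d\mid P(x^\delta)$, and $a$ runs over the classes modulo $d$ that are congruent, modulo each $p\mid d$, to some $h_i-h_j$ with $j\ne i$.

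If such a class is not reduced, then $(a,d)$ has a prime factor $O(1)$, and $E(d,a)\ll1$. These classes contribute at most $x^{\theta+o(1)}$. For the others we use an averaging device from \cite{Polymath8b}. For each $p\le x^\delta$, choose $a\ (p)$ uniformly and independently from the non-zero classes among the $h_i-h_j$, taking $a\equiv1\ (p)$ if there are none. The contribution of the reduced classes is at most
\[
\E_a\sum_d(3k)^{\omega(d)}E(d,a)\ll\Bigl(x\CL\sum_{d\le x}\frac{(3k)^{2\omega(d)}}d\Bigr)^{1/2}\max_{(a,P(x^\delta))=1}\Bigl(\sum_dE(d,a)\Bigr)^{1/2}.
\]
This is $O_A(x\CL^{-A})$ by Theorem~\ref{th:twisted}.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{th:twisted} implies Theorem~\ref{th:Maynard}]
By Lemma~\ref{le:means} and \eqref{eq:ratio},
\[
c_\CH:=V^{-1}\sum_i\bar\nu_i-(m-1)\bar\nu\log10x\gg\CL(V\CL)^{-k}\ge\CL^{1-k}.
\]
For $n\in(2x,8x]$ put
\[
F_\CH(n)=c_\CH^{-1}\Bigl(\sum_i\vartheta(n+h_i)-(m-1)\log10x\Bigr)\rho_\CH(n)\nu(n).
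\]
Property (1) of Definition~\ref{def:good} holds because $\rho_\CH\nu\ge0$. Property (2) follows from $\nu(n)\ll\prod_j\tau(n+h_j)^2$, and (3) from Lemmas~\ref{le:noprime} and~\ref{le:prime}.
\end{proof}

\section{Technical reductions}

It remains to prove Theorem~\ref{th:twisted}. From now on $\theta$ and $\delta$ satisfy \eqref{eq:range}, $y=x^\delta$ and $\Pi=P(y)$. The letters $m$ and $N$ no longer have their earlier meanings. For integers $a,a'$ coprime to $\Pi$, and $d\mid\Pi$, define
\[
\Delta_d(n)=\prod_{p\mid d}\bigl(\1_{n\equiv a\ (p)}-\1_{n\equiv a'\ (p)}\bigr).
\]
Each factor has mean zero, and $\Delta_d$ is a signed sum of $\tau(d)$ indicator functions of reduced classes modulo $d$. With $\Delta_d$ in place of a single congruence there is no main term, and no need to separate major and minor arcs.

\begin{proposition}\label{prop:bilinear}
There is a constant $c=c(\theta,\delta)>0$ with the following property. Let $MN\asymp x$. Let $\alpha_m\ll\tau(m)^{O(1)}$ and $\beta_n\ll\tau(n)^{O(1)}$ be supported on positive integers $m\asymp M$ and $n\asymp N$. Suppose that either
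\begin{enumerate}
\item[(I)] $N\gg x^{5/16}$ and $\beta$ is the indicator function of an interval, or
\item[(II)] $x^{3/8}\ll N\ll x^{5/8}$.
\end{enumerate}
Then, uniformly in $\xi,a,a'$ and $1\le D\le x^\theta$,
\begin{equation}\label{eq:bilinear}
\sum_{\substack{D<d\le2D\\ d\mid\Pi}}\Bigl|\sum_{m,n}\alpha_m\beta_n\Delta_d(mn)e(\xi mn)\Bigr|\ll xD^{-c}\CL^{O(1)}.
\end{equation}
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{prop:bilinear} implies Theorem~\ref{th:twisted}]
Averaging over all reduced classes $a'$ modulo $\Pi$, we have
\[
\1_{n\equiv a\ (d)}=\prod_{p\mid d}\Bigl(\E_{a'}\Delta_p(n)+\frac{\1_{p\nmid n}}{p-1}\Bigr)=\sum_{d_1d_2=d}\frac{\1_{(n,d_2)=1}}{\varphi(d_2)}\,\E_{a'}\Delta_{d_1}(n).
\]
The function $\Lambda-\Lambda^\sharp$ is supported on prime powers and on integers coprime to $P(z)$. So
\[
\sum_{n\in I,\ (n,d_2)>1}|(\Lambda(n)-\Lambda^\sharp(n))\Delta_{d_1}(n)|\ll\tau(d_1)\CL^2\Bigl(\frac x{zd_1}+1\Bigr),
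\]
and dropping the condition $(n,d_2)=1$ costs $O(xz^{-1}\CL^{O(1)})$ in total. The sum over $d_2$ then contributes a factor $O(\CL)$. It therefore suffices to show, for all $a'$ and $A$, that
\begin{equation}\label{eq:primitive}
\sum_{d\le x^\theta,\ d\mid\Pi}\Bigl|\sum_{n\in I}(\Lambda(n)-\Lambda^\sharp(n))\Delta_d(n)e(\xi n)\Bigr|\ll x\CL^{-A}.
\end{equation}

Let $B$ be large. For $d\le\CL^B$ we expand $\Delta_d$ in additive characters and apply Lemma~\ref{le:Cramer}. We split the remaining $d$ into ranges $(D,2D]$ with $D\ge\CL^B$, and treat $\Lambda^\sharp$ and $\Lambda$ separately. The Fourier transform of $\1_I$ has $L^1$ norm $O(\CL)$ and \eqref{eq:bilinear} is uniform in $\xi$. Hence \eqref{eq:bilinear} remains true with the extra condition $mn\in I$.

For $\Lambda^\sharp$, apply Lemma~\ref{le:FL} with $\eps=1/10$ in each class of the support of $\Delta_d$. This replaces $\rho$ by $\rho^+=\lambda*1$ with an acceptable error. After a dyadic division we are in case (I), with $N\gg x^{9/10}$.

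For $\Lambda$ we use Heath-Brown's identity \cite[Proposition 13.3]{IK}. On $[1,10x]$,
\[
\Lambda=\sum_{j=1}^4(-1)^{j-1}\binom4j\mu_0^{*j}*1^{*(j-1)}*\log,
\]
where $\mu_0$ is $\mu$ restricted to $[1,(10x)^{1/4}]$. Write $\log n=\int_1^{10x}\1_{n>t}\,dt/t$ and divide each variable dyadically. At the cost of a factor $\CL^{O(1)}$, we are left with a convolution of at most eight bounded sequences, at scales $N_1\ge N_2\ge\cdots$ whose product is $\asymp x$. Any of these sequences with $N_i\ge x^{5/16}$ is the indicator function of an interval.

If $N_1\ge x^{5/16}$ we are in case (I). Otherwise let $N=N_1\cdots N_j$ be the first partial product that is at least $x^{3/8}$, so that $j\ge2$. If $j=2$, then $N\le x^{5/8}$. If $j>2$, then $N_j\le N_2<x^{3/16}$, and $N<x^{9/16}$. Either way we are in case (II).

Apart from acceptable errors, the moduli $d>\CL^B$ thus contribute $O(x\CL^{O(1)-cB})$ to \eqref{eq:primitive}, and the claim follows.
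\end{proof}

\section{Proof of Proposition~\ref{prop:bilinear}}

We need one bound for incomplete Kloosterman sums. It comes from the $q$-analogue of van der Corput's method, due to Heath-Brown and to Graham and Ringrose; compare \cite[Corollary 4.16]{Polymath8a}. A proof is given in Appendix~\ref{app}. A bar over an integer denotes its inverse modulo the relevant denominator.

\begin{lemma}\label{le:Kloos}
Let $s\mid\Pi$, $c\in\Z$ and $s^*=s/(c,s)$. Let $I$ be an arithmetic progression of at most $N$ integers, with common difference coprime to $s$. Then
\[
\sum_{n\in I,\ (n,s)=1}e\Bigl(\frac{c\bar n}s\Bigr)\ll_\eps s^\eps\Bigl(N^{1/2}(sy)^{1/6}+\frac N{s^*}\Bigr).
\]
\end{lemma}

In this section $X\lessapprox Y$ means that $X\ll_\eps D^\eps\CL^{O(1)}Y$ for every $\eps>0$. The last inequality in \eqref{eq:range} says that $7(2\theta-1+\delta)+\delta<1/4$. So we may fix $\kappa\in(0,1/100)$ such that
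\begin{equation}\label{eq:U}
U^7y\le x^{1/4-6\kappa},\qquad\text{where}\quad U=x^{2\theta-1+\delta+\kappa}.
\end{equation}
Put $Z=D^\kappa\le x^\kappa$. We shall show that the left hand side of \eqref{eq:bilinear} is $\lessapprox xZ^{-1/4}$, which gives the proposition with $c=\kappa/5$.

\subsection{Initial reductions}

Suppose first that we are in case (I) with $N\ge x^{5/8}$. The function $n\mapsto\Delta_d(mn)$ is a combination of phases $e(bn/d)$ with $(b,d)=1$, with coefficients of size at most $\tau(d)/d$. Lemma~\ref{le:spacing} gives the bound $\lessapprox M(N/D+D)\ll x/D+x^{9/10}$, which is enough. The range $x^{3/8}\le N\le x^{5/8}$ falls under case (II), which is symmetric in $M$ and $N$. In both cases we may therefore assume that
\[
x^{5/16}\ll N\le M .
\]

Factor each $d$ as $rq$, where $r$ is the largest divisor of $d$ not exceeding $\min(N,D)/Z$. Then $q>Z\ge1$. Since $q$ has a prime factor at most $y$, the maximality of $r$ gives $q\le2DyZ/\min(N,D)$. Considering $D\ge N$ and $D<N$ separately, we find that $rq^2=dq\ll MU$. Also $\theta+\delta<17/32$ by \eqref{eq:range}, so $q\ll x^{1/4}$. After a dyadic division we may suppose that $R\le r<2R$ and $Q\le q<2Q$, where $RQ\asymp D$ and
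\begin{equation}\label{eq:RQ}
R\le N/Z,\qquad Z\ll Q\ll x^{1/4},\qquad RQ^2\ll MU\ll x^{3/4}.
\end{equation}

We have $\Delta_d=\Delta_r\Delta_q$, and we expand $\Delta_r$ into residue classes. Fix $r$ and a reduced class $b\ (r)$. It suffices to prove that
\[
\sum_qc_q\sum_{mn\equiv b\ (r)}\alpha_m\beta_n\Delta_q(mn)e(\xi mn)\lessapprox xR^{-1}Z^{-1/4}
\]
for any coefficients $|c_q|\le1$ supported on the divisors $q\in[Q,2Q)$ of $\Pi/r$.

Fix a Schwartz function $\psi\ge0$ such that $\psi(m/M)\ge1$ on the support of $\alpha$ and $\widehat\psi$ is supported in $[-1,1]$. By the Cauchy--Schwarz inequality, it is enough to show that
\begin{equation}\label{eq:T}
T:=\sum_{m\in\Z}\psi\Bigl(\frac mM\Bigr)\Bigl|\sum_qc_q\sum_{n:\ mn\equiv b\ (r)}\beta_n\Delta_q(mn)e(\xi mn)\Bigr|^2\lessapprox\frac{MN^2}{R^2Z^{1/2}} .
\end{equation}
When the square is expanded, the two values of $n$ are congruent modulo $r$. Thus
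\[
T=\sum_{|\ell|\ll N/R}\ \sum_{q_1,q_2}c_{q_1}\overline{c_{q_2}}\sum_n\beta_n\overline{\beta_{n+\ell r}}\sum_m\psi\Bigl(\frac mM\Bigr)\Gamma(m)e(-\xi\ell rm),
\]
where
\[
\Gamma(m)=\1_{mn\equiv b\ (r)}\,\Delta_{q_1}(mn)\,\Delta_{q_2}(m(n+\ell r)).
\]

In the terms with $\ell=0$, the non-zero integer $mn$ lies in one of $\lessapprox1$ classes modulo $r[q_1,q_2]\ll x^{3/4}$. Also $\psi(m/M)\ll(1+|mn|/x)^{-2}$. By \eqref{eq:Shiu} and \eqref{eq:RQ}, these terms contribute
\[
\lessapprox\sum_{q_1,q_2}\frac x{R[q_1,q_2]}\lessapprox\frac xR\ll\frac{MN^2}{R^2Z},
\]
which is acceptable.

\subsection{Passing to Kloosterman sums}

Let $T_{\ell,g}$ be the part of $T$ with given values of $\ell\ne0$ and $g=(q_1,q_2)$. Put
\[
w=q_1q_2/g^2,\qquad W=Q^2/g^2,\qquad J=1+RgW/M .
\]
Then $W\le w<4W$, and $rgw\mid\Pi$. By \eqref{eq:RQ} and $N\le M$,
\begin{equation}\label{eq:J}
rgw\ll MU,\qquad J\ll U,\qquad \frac J{gW}=\frac g{Q^2}+\frac RM\ll\frac1Z .
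\end{equation}

Write $\Gamma(m)=\sum_{j\ (rgw)}\widehat\Gamma(j)e(jm/(rgw))$. The function $\Gamma$ is a product of $p$-periodic functions over $p\mid rgw$, and the factors with $p\mid w$ have mean zero. Hence $\widehat\Gamma(j)=0$ unless $(j,w)=1$. By Poisson summation,
\[
\sum_m\psi\Bigl(\frac mM\Bigr)\Gamma(m)e(-\xi\ell rm)=M\sum_{j\in\CJ_w}\widehat\Gamma(j)\,\widehat\psi\Bigl(M\Bigl(\xi\ell r-\frac j{rgw}\Bigr)\Bigr),
\]
where
\[
\CJ_w=\Bigl\{j\in\Z:\ (j,w)=1,\ \Bigl|\frac j{rgw}-\xi\ell r\Bigr|\le\frac1M\Bigr\}.
\]
The set $\CJ_w$ has $O(J)$ elements and does not depend on $n$. Therefore
\begin{equation}\label{eq:Tlg0}
T_{\ell,g}\ll M\sum_{(q_1,q_2)=g}\ \sum_{j\in\CJ_w}\Bigl|\sum_n\beta_n\overline{\beta_{n+\ell r}}\,\widehat\Gamma(j)\Bigr| .
\end{equation}

Next expand $\Delta_{q_1}$ and $\Delta_{q_2}$. Then $\Gamma$ is a signed sum of indicator functions of systems
\[
mn\equiv b\ (r),\qquad mn\equiv b_1\ (q_1),\qquad m(n+\ell r)\equiv b_2\ (q_2),
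\]
where $b_i$ is congruent to $a$ or $a'$ modulo each prime dividing $q_i$. Such a system is equivalent to
\[
m(n+t)\equiv B\ (rgw)\qquad\text{and}\qquad n\in\CC:=\{n:\ (b_2-b_1)n\equiv b_1\ell r\ (g)\},
\]
where the pair $(t,B)$ is congruent to $(0,b)$ modulo $r$, to $(0,b_1)$ modulo $q_1$, and to $(\ell r,b_2)$ modulo $q_2/g$. As $(b_1r,g)=1$, the set $\CC$ is a union of at most $(g,\ell)$ classes modulo $g$.

We now make $t$ and $B$ independent of $q_1$ and $q_2$. At the cost of a factor $\tau(g)^2$, fix $b_1$ and $b_2$ modulo $g$; this fixes $\CC$. For given $w$, a choice of $q_1,q_2,b_1,b_2$ is specified by labelling each prime $p\mid w$ with one of the four values
\[
(0,a),\quad(0,a'),\quad(\ell r,a),\quad(\ell r,a')
\]
of $(t,B)$ modulo $p$. Label all primes dividing $\Pi/(rg)$ uniformly and independently at random. For every $w$, a sum over all labellings of its primes is $4^{\omega(w)}\lessapprox1$ times the corresponding expectation. We apply the triangle inequality in \eqref{eq:Tlg0} and choose a labelling that attains at least the expectation. This gives integers $t$ and $B$, with $(B,\Pi)=1$, such that
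\begin{equation}\label{eq:Tlg}
T_{\ell,g}\lessapprox\frac M{RgW}\,\Sigma,\qquad \Sigma=\sum_{\substack{W\le w<4W\\ w\mid\Pi/(rg)}}\ \sum_{j\in\CJ_w}|\CK(w,j)|,
\end{equation}
where
\[
\CK(w,j)=\sum_{(n+t,rgw)=1}\gamma_n\,e\Bigl(-\frac{jB\,\overline{n+t}}{rgw}\Bigr),\qquad \gamma_n=\beta_n\overline{\beta_{n+\ell r}}\,\1_\CC(n).
\]

We claim that
\begin{equation}\label{eq:Sigma}
\Sigma\lessapprox(g,\ell)\,WNZ^{-1/2}.
\end{equation}
Since $\sum_{0<|\ell|\le L}(g,\ell)\le2\tau(g)L$, this and \eqref{eq:Tlg} give
\[
\sum_{g<2Q}\ \sum_{\ell\ne0}|T_{\ell,g}|\lessapprox\frac{MN^2}{R^2Z^{1/2}}\sum_{g<2Q}\frac{\tau(g)}g ,
\]
and \eqref{eq:T} follows.

\subsection{Establishing \eqref{eq:Sigma} in case (I)}

Here $\gamma$ is the indicator function of a union of at most $(g,\ell)$ progressions with difference $g$. Each has $O(N/g)$ terms, because $g\ll x^{1/4}$. On each of them the part of the phase with denominator $g$ is constant. We apply Lemma~\ref{le:Kloos} with $s=rw$, noting that $s^*\ge w$ because $(jB,w)=1$. This gives
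\[
\CK(w,j)\lessapprox(g,\ell)\Bigl(N^{1/2}(MUy)^{1/6}+\frac N{gW}\Bigr).
\]
There are $O(WJ)$ pairs $(w,j)$, and $J\ll U$. Hence
\[
\Sigma\lessapprox(g,\ell)WN\Bigl(\Bigl(\frac{U^7yM}{N^3}\Bigr)^{1/6}+\frac J{gW}\Bigr).
\]
Now $M/N^3\asymp x/N^4\ll x^{-1/4}$. By \eqref{eq:U} and \eqref{eq:J}, both terms in the bracket are $O(1/Z)$, and \eqref{eq:Sigma} follows.

\subsection{Establishing \eqref{eq:Sigma} in case (II)}

Factor each $w$ as $uv$. If $w\le Ux^\kappa$ take $v=w$, and otherwise let $v$ be the least divisor of $w$ exceeding $Ux^\kappa$. After a dyadic division we may suppose that $Y\le v<2Y$, where
\begin{equation}\label{eq:Y}
\min(W,Ux^\kappa)\ll Y\le Ux^\kappa y .
\end{equation}
There are $O(W/Y)$ values of $u$, and for each of them there are $O(YJ)$ pairs $(v,j)$ with $j\in\CJ_{uv}$. By \eqref{eq:Shiu},
\[
\sum_n|\gamma_n|^2\le\sum_{n\in\CC}\bigl(|\beta_n|^4+|\beta_{n+\ell r}|^4\bigr)\lessapprox(g,\ell)\frac Ng .
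\]
Fix $u$, and let $I$ be an interval of length $O(N)$ containing the support of $\beta$. Write each $|\CK(uv,j)|$ as a unimodular multiple of $\CK(uv,j)$, and apply the Cauchy--Schwarz inequality in $n$. We obtain
\begin{equation}\label{eq:CS2}
\Bigl(\sum_{v,j}|\CK(uv,j)|\Bigr)^2\lessapprox(g,\ell)\frac Ng\sum_{v,j}\sum_{v',j'}\Bigl|\sum_{\substack{n\in I\\ (n+t,s)=1}}e\Bigl(\frac{hB\,\overline{n+t}}s\Bigr)\Bigr| ,
\end{equation}
where the integers $s$ and $h$ are given by
\[
s=rgu[v,v'],\qquad \frac hs=\frac{j'}{rguv'}-\frac j{rguv}.
\]
Note that $s\mid\Pi$, that $s\ll D^4$, and that $s\ll MU^2x^\kappa y$ by \eqref{eq:J} and \eqref{eq:Y}.

If $(v,j)=(v',j')$, the innermost sum in \eqref{eq:CS2} is $O(N)$. Otherwise $h\ne0$, since $j/v$ and $j'/v'$ are reduced fractions. Both $j/(rguv)$ and $j'/(rguv')$ lie within $1/M$ of $\xi\ell r$, so $|h|/s\le2/M$. Consequently
\[
s^*=\frac s{(hB,s)}\ge\frac s{|h|}\ge\frac M2\ge\frac N2,
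\]
whatever the value of $\xi$. By Lemma~\ref{le:Kloos}, the innermost sum is then $\lessapprox N^{1/2}(MU^2x^\kappa y^2)^{1/6}$. Summing over $u$, we conclude that
\begin{align*}
\Sigma^2&\lessapprox\frac{W^2}{Y^2}\,(g,\ell)\frac Ng\Bigl(YJN+Y^2J^2N^{1/2}(MU^2x^\kappa y^2)^{1/6}\Bigr)\\
&\ll(g,\ell)W^2N^2\Bigl(\frac J{gY}+\Bigl(\frac{U^{14}y^2x^\kappa M}{N^3}\Bigr)^{1/6}\Bigr).
\end{align*}
By \eqref{eq:J} and \eqref{eq:Y} we have $J/(gY)\ll J/(gW)+x^{-\kappa}\ll1/Z$. In the present case $M/N^3\ll x^{-1/2}$, so by \eqref{eq:U} the second term is $\ll x^{-11\kappa/6}\le1/Z$. This proves \eqref{eq:Sigma}, and with it Proposition~\ref{prop:bilinear}. \qed

\appendix

\section{Proof of the Kloosterman sum estimate}\label{app}

Here we prove Lemma~\ref{le:Kloos}. Remove the condition that $n$ be coprime to $(c,s)$ by M\"obius inversion, and make a linear change of variable modulo $s^*$. At the cost of a factor $\tau(s)$, we may then assume that $(c,s)=1$ and that $I$ is an interval.

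For any $s$-periodic function $f$, completing the sum gives
\begin{equation}\label{eq:complete}
\sum_{n\in I}f(n)\ll\frac Ns\Bigl|\sum_{n\ (s)}f(n)\Bigr|+(\log2s)\max_b\Bigl|\sum_{n\ (s)}f(n)e\Bigl(\frac{bn}s\Bigr)\Bigr| .
\end{equation}
Let $S$ be the sum in the lemma. For it, the first complete sum in \eqref{eq:complete} equals $\mu(s)$, and the second is at most $\tau(s)s^{1/2}$ by Weil's bound. So $S\ll N/s+s^{1/2+\eps}$, which is enough if $N\ge s^{2/3}$. The trivial bound is enough if $N\le(sy)^{1/3}$.

Suppose then that $(sy)^{1/3}<N<s^{2/3}$. Write $s=s_1s_2$, where $s_1$ is the largest divisor of $s$ not exceeding $(sy)^{1/3}$. Then $s_2>1$, so $s_1y>(sy)^{1/3}$, and
\begin{equation}\label{eq:s2}
s^{2/3}y^{-1/3}\le s_2\le(sy)^{2/3}.
\end{equation}
Let $L=\lfloor N/s_1\rfloor\ge1$. Average $S$ over the shifts $n\mapsto n+js_1$ with $1\le j\le L$; these leave the factor of the summand modulo $s_1$ unchanged. The Cauchy--Schwarz inequality gives
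\[
|S|^2\ll\frac NL\Bigl(N+\sum_{0<j<L}|S_j|\Bigr),\qquad S_j=\sum_{\substack{n\in I_j\\ (n(n+js_1),s_2)=1}}e\Bigl(\frac{c\,\overline{s_1}\,(\overline{n+js_1}-\bar n)}{s_2}\Bigr),
\]
where $I_j$ is a subinterval of $I$. If $p\mid s_2$ and $p\nmid j$, the phase has two distinct simple poles modulo $p$. By Weil's bound for rational functions, the corresponding complete sums modulo $p$, with any linear twist, are $O(p^{1/2})$. Hence \eqref{eq:complete}, \eqref{eq:s2} and $N<s^{2/3}$ give
\[
S_j\ll s^\eps\Bigl(1+\frac N{s_2}\Bigr)s_2^{1/2}(j,s_2)^{1/2}\ll s^\eps(sy)^{1/3}(j,s_2)^{1/2}.
\]
Since $N/L\le2s_1$ and $\sum_{0<j<L}(j,s_2)\le\tau(s_2)L$, we get $|S|^2\ll s^{2\eps}N(sy)^{1/3}$, as required. \qed

\end{document}
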